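\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\clOm}{\overline{\Omega}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bCp}{\overline{C}_p}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\xh}{\hat{x}}
\newcommand{\ut}{\tilde{u}}
\newcommand{\vint}{\mathop{-\mkern-19mu\int}\nolimits}

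\begin{document}

\title{The Kellogg property and the Wiener criterion for $p$-harmonic functions with respect to the Mazurkiewicz boundary of an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract.}
We prove the Kellogg property for the Mazurkiewicz boundary of every bounded domain, with no assumption of finite connectivity. Exactly one irregular point lies above each irregular point of the metric boundary, and none lies above a regular one. All bounded continuous data are resolutive, and regularity is characterized by a Wiener criterion. The proofs rest on two further results: Perron solutions of arbitrary data are unaffected by changes on sets of capacity zero, and the Wiener condition is necessary for regularity in the theory based on upper gradients. The setting is a complete metric space with a doubling measure supporting a $p$-Poincar\'e inequality. We also treat a large class of compactifications, and an example shows that our condition on them is sharp in terms of Sobolev exponents.}

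\medskip
\noindent{\small\emph{Key words and phrases}: boundary regularity, compactification, invariance, Kellogg property, Mazurkiewicz boundary, Perron solution, $p$-harmonic function, prime end, Wiener criterion.}

\section{Introduction}

This paper concerns the behaviour of $p$-harmonic functions at the boundary of a domain as seen from the inside. Bj\"orn~\cite{Bj} proved the Kellogg property for the Mazurkiewicz boundary, and described its irregular points, when the domain is finitely connected at the boundary. We remove that hypothesis and characterize the regular points by a Wiener criterion.

Let $1<p<\infty$ and let $(X,d)$ be a complete metric space with a doubling measure $\mu$ supporting a $p$-Poincar\'e inequality. The $p$-harmonic functions are the continuous local minimizers of $\int g_u^p\,d\mu$, where $g_u$ is the minimal $p$-weak upper gradient. In unweighted $\R^n$ they are the solutions of the $p$-Laplace equation.

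Let $\Om$ be a bounded domain with $C_p(X\setm\Om)>0$. The \emph{Mazurkiewicz distance} $d_M(x,y)$ is the infimum of the diameters of the connected subsets of $\Om$ containing $x$ and $y$. We write $\clOm^M=\Om\cup\bdy^M\Om$ for the completion of $(\Om,d_M)$, $\Om^M$ for $\Om$ with this boundary, and $\Phi:\clOm^M\to\clOm$ for the continuous extension of the identity. The completion is compact only if $\Om$ is finitely connected at the boundary, and in general a fibre $\Phi^{-1}(x_0)$ may be empty. A boundary point is \emph{regular} if the upper Perron solution of every bounded continuous function attains its boundary value there.

\begin{thm}\label{thm-fibre}
Let $\Om$ be any bounded domain as above and let $x_0\in\bdy\Om$. The following are equivalent.
\begin{enumerate}
\item $x_0$ is irregular for $\Om$.
\item Some point of $\Phi^{-1}(x_0)$ is irregular for $\Om^M$.
\item Precisely one point of $\Phi^{-1}(x_0)$ is irregular for $\Om^M$.
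\end{enumerate}
\end{thm}

In the next result, q.e.\ refers to the capacity $\bCp$ recalled in Section~\ref{sect-ext}.

\begin{thm}[The Kellogg property and uniqueness]\label{thm-Kellogg-M}
For every such domain, q.e.\ point of $\bdy^M\Om$ is regular. If $f:\bdy^M\Om\to\R$ is bounded and continuous at q.e.\ point, then $f$ is resolutive, and its Perron solution is the only bounded $p$-harmonic function $u$ with
\[
\lim_{\Om\ni y\to\xh}u(y)=f(\xh)\quad\text{for q.e. }\xh\in\bdy^M\Om.
\]
\end{thm}

A set $E\subset X$ is \emph{thin} at $x_0$ if, with $B_t=B(x_0,t)$,
\[
\int_0^1\biggl(\frac{\cp(E\cap B_t,B_{2t})}{t^{-p}\mu(B_t)}\biggr)^{1/(p-1)}\frac{dt}{t}<\infty.
\]

\begin{thm}[The Wiener criterion]\label{thm-Wiener-M}
Let $\xh\in\bdy^M\Om$ and $x_0=\Phi(\xh)$. Let $G_r$ be the component of $\Om\cap B(x_0,r)$ whose $d_M$-closure contains $\xh$. Then $\xh$ is irregular if and only if $X\setm G_r$ is thin at $x_0$ for every $r>0$.
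\end{thm}

Regularity is also a local property, see Theorem~\ref{thm-local}. Thus Theorems~1.1--1.4 of \cite{Bj} hold for all bounded domains. The proofs use two results which are of interest already for the metric boundary.

\begin{thm}\label{thm-Wiener}
Let $\Om\subset X$ be bounded and open, with $C_p(X\setm\Om)>0$. If $X\setm\Om$ is thin at $x_0\in\bdy\Om$, then $x_0$ is irregular.
\end{thm}

\begin{thm}\label{thm-inv}
Let $\bdy^1\Om$ be the boundary of $\Om$ in an arbitrary compactification, or the Mazurkiewicz boundary. If $f,h:\bdy^1\Om\to[-\infty,\infty]$ agree q.e., then their upper Perron solutions coincide.
\end{thm}

We prove Theorems~\ref{thm-fibre}--\ref{thm-Wiener-M} for all boundaries above $\bdy\Om$ whose points are \emph{tame} (Definition~\ref{def-tame}). This covers the inner metric boundary and the nicely splitting boundaries of \cite{Bj}, and for the latter it removes all resolutivity assumptions. In $\R^n$, with $p\le n$, it also covers every compactification generated by the coordinates and by bounded functions in $W^{1,q}(\Om)$, $q>n$. Example~\ref{ex-sharp} shows that the Kellogg property can fail for $q=n$. Tameness is only a sufficient condition: we do not characterize the compactifications having the Kellogg property.

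The nonlinear Kellogg property goes back to Hedberg and Hedberg--Wolff~\cite{HW}. For the metric boundary in metric spaces it is due to Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS1}, who later introduced Perron solutions on compact Mazurkiewicz boundaries~\cite{BBS3}. The closest work beyond \cite{Bj} is by Adamowicz--Shanmugalingam~\cite{AS}, building on Estep--Shanmugalingam~\cite{ES}. For the possibly noncompact prime end boundary, they prove resolutivity of continuous data which are $d_M$-Lipschitz on the singleton prime ends, and the Kellogg property for resolutive data. They assume that every totally ordered family of ends has a lower bound. Corollary~\ref{cor-prime} dispenses with this assumption and covers all bounded continuous data.

In $\R^n$ the Wiener criterion is due to Maz'ya~\cite{Maz} (sufficiency) and Kilpel\"ainen--Mal\'y~\cite{KM} (necessity for all $p$). In metric spaces, sufficiency was shown in \cite{BMS} and \cite{JBfine}. Necessity was known for Cheeger $p$-harmonic functions~\cite{JBCh}, and otherwise in a weaker form~\cite{JBnec}; it is listed as open in \cite{Bj}, \cite{BBL} and \cite{BH}. Our proof follows the iteration of \cite{KM} and, like Mal\'y~\cite{Maly}, uses capacitary cut-off functions. What we add is that the inequality in Lemma~\ref{lem-Euler} can replace the equation.

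Invariance as in Theorem~\ref{thm-inv} was known for special data, such as certain characteristic functions \cite{AM}, \cite{Ku}, continuous functions on $\bdy\Om$ \cite{BBS2} and Sobolev-resolutive functions \cite{BBSj}. The general problem is discussed in \cite{BBSj}, and the case of continuous data is raised in \cite[Section~7]{Bj}. The difficulty is that a superharmonic function may have infinite energy. Our main tool, Proposition~\ref{prop-key}, is an estimate for obstacle problems in which this energy does not appear. It uses a change of the unknown and a power of the difference as test function, a device familiar from uniqueness proofs such as that of Barles--Murat~\cite{BM}.

\section{Notation and preliminaries}\label{sect-prelim}

We use the notation of the monograph \cite{BB}, where the facts quoted in this section are proved. From now on $\Om$ is a nonempty bounded open set with $C_p(X\setm\Om)>0$. It need not be connected unless it is called a domain. The space $X$ is proper and quasiconvex, and $\lambda\ge1$ is the dilation constant in its Poincar\'e inequality. Integrals are taken with respect to $\mu$, and $C$ and $c$ denote positive constants.

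The Newtonian space $\Np$ has the norm $(\int(|u|^p+g_u^p))^{1/p}$. The associated Sobolev capacity $C_p$ is an outer capacity. For open $G$, the space $\Np_0(G)$ consists of the functions in $\Np(X)$ vanishing outside $G$. It contains each $u\in\Np(G)$ with $0\le u\le v$ q.e.\ for some $v\in\Np_0(G)$. The variational capacity $\cp(E,G)$ is the infimum of $\int g_\omega^p$ over all $\omega\in\Np_0(G)$ with $\chi_E\le\omega\le1$; such $\omega$ are called admissible.

We fix exponents $p<s<q<\infty$ such that
\begin{equation}\label{eq-mass}
\frac{\mu(B(y,r))}{\mu(B(x,R))}\ge c\Bigl(\frac rR\Bigr)^s\quad\text{for }y\in B(x,R),\ 0<r\le R.
\end{equation}
This is possible by doubling. In unweighted $\R^n$ any $q>\max\{n,p\}$ can be used. Put $\kappa=s/(s-p)$, and call a ball \emph{small} if its radius is less than $\frac13\operatorname{diam}X$. For small balls $B$ of radius $r$ we have the Sobolev inequality
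\begin{equation}\label{eq-Sob}
\biggl(\vint_B|w|^{\kappa p}\biggr)^{1/\kappa p}\le Cr\biggl(\vint_B g_w^p\biggr)^{1/p},\quad w\in\Np_0(B).
\end{equation}
Moreover, $\|w\|_{L^p}\le C_\Om\|g_w\|_{L^p}$ for $w\in\Np_0(\Om)$.

A function $u\in\Np_{\rm loc}(\Om)$ is a \emph{superminimizer} if $\int_G g_u^p\le\int_G g_{u+\zeta}^p$ for all open $G\Subset\Om$ and $0\le\zeta\in\Np_0(G)$. A function $u:\Om\to(-\infty,\infty]$ is \emph{superharmonic} if it is not identically $\infty$ in any component, each $\min\{u,k\}$ is a superminimizer, and $u(x)=\operatorname{ess\,lim\,inf}_{y\to x}u(y)$ for all $x$. By the last condition, an inequality between superharmonic functions which holds a.e.\ in an open set holds everywhere in that set. We also need the following facts from \cite[Chapters~7--10]{BB}.

\begin{itemize}
\item[(S1)] Superharmonic functions are finite a.e. Superharmonicity is a local property, and it is preserved by minima and by increasing limits which are finite a.e.
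\item[(S2)] Let $G\subset\Om$ be open and $\Psi\in\Np(G)$. Among all $v$ with $v\ge\Psi$ q.e.\ and $v-\Psi\in\Np_0(G)$ there is a superharmonic one minimizing $\int_Gg_v^p$. It lies below every superharmonic $v'\in\Np(G)$ with $v'\ge\Psi$ a.e.
\item[(S3)] If $u$ and $-v$ are superharmonic in $\Om$ and $v\le u$ outside a compact subset of $\Om$, then $v\le u$ in $\Om$.
\end{itemize}

For the Perron solutions $P_\Om f$ with respect to the metric boundary we use the following, see \cite[Chapters~10--11]{BB}.

\begin{itemize}
\item[(R1)] Continuous functions are resolutive. If $f$ is Lipschitz on $X$, then $P_\Om f$, extended by $f$, minimizes the energy in $f+\Np_0(\Om)$.
\item[(R2)] The irregular points form a set of $C_p$-capacity zero.
\item[(R3)] A point $x_0\in\bdy\Om$ is regular if and only if $P_\Om d(\,\cdot\,,x_0)$ tends to $0$ at $x_0$. In that case $x_0$ is regular for every open $G\subset\Om$ with $x_0\in\bdy G$. There is then also a \emph{positive barrier}, i.e.\ a superharmonic $b>0$ which tends to $0$ at $x_0$ and has positive lower limit at all other boundary points.
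\item[(R4)] If $x_0$ is irregular, then $X\setm\Om$ is thin at $x_0$.
\end{itemize}

The next lemma takes the place of the Euler--Lagrange equation. It is a differentiated form of the convexity argument used for Caccioppoli inequalities in \cite[Chapter~8]{BB}. Note that the first term keeps its sign.

\begin{lem}\label{lem-Euler}
Let $G$ be open and let $u=z_0,z_1,\dots,z_m\in\Np(G)$ be bounded. Let $\zeta=\Theta(z_0,\dots,z_m)$, where $\Theta$ is $C^1$ near the closure of the range of $z=(z_0,\dots,z_m)$. If $\int_Gg_u^p\le\int_Gg_{u+t\zeta}^p$ for all small $t>0$, then
\[
\int_Gg_u^{p-1}R\ge0,\quad\text{where }R=\partial_0\Theta(z)\,g_u+\sum_{i=1}^m|\partial_i\Theta(z)|\,g_{z_i}.
\]
\end{lem}

\begin{proof}
Along $p$-almost every curve, each $z_i$ is absolutely continuous with derivative bounded in modulus by $g_{z_i}$. Conversely, such a bound gives a $p$-weak upper gradient. For small $t$ we have $1+t\,\partial_0\Theta(z)>0$, so the chain rule along curves yields $g_{u+t\zeta}\le g_u+tR$ a.e. Hence $\int_G((g_u+tR)^p-g_u^p)\ge0$. Since $R\in L^p(G)$, we may divide by $t$ and let $t\to0$.
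\end{proof}

\section{Extensions, capacity and Perron solutions}\label{sect-ext}

Let $d_\Om(x,y)\in[0,\infty]$ be the infimum of the lengths of the curves in $\Om$ joining $x$ and $y$. By quasiconvexity, $d_\Om$ induces the given topology. A function which is $L$-Lipschitz with respect to $d_\Om$ has the constant $L$ as an upper gradient.

\begin{deff}\label{def-ext}
An \emph{extension} of $\Om$ is a topological space $\clOm^1=\Om\cup\bdy^1\Om$ in which $\Om$ is a dense open subspace, compact subsets of $\Om$ are closed, and every $d_\Om$-Cauchy sequence has a cluster point. It is \emph{projectable} if it is a Hausdorff $T_3$-space and the identity on $\Om$ extends to a continuous map $\Phi:\clOm^1\to\clOm$.
\end{deff}

Every compactification is an extension. In the projectable case $\Phi(\bdy^1\Om)\subset\bdy\Om$. Neighbourhoods are open, and limits at boundary points are taken from within $\Om$.

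As in \cite{BBS3} and \cite{BBSj}, the capacity $\bCp(E)$ of $E\subset\bdy^1\Om$ is the infimum of $\|u\|_{\Np(\Om)}^p$ over all $u$ with $\liminf_{y\to\xh}u(y)\ge1$ for every $\xh\in E$. It is countably subadditive, and q.e.\ on $\bdy^1\Om$ refers to it. Since $C_p$ is an outer capacity, projectable extensions satisfy
\begin{equation}\label{eq-null}
\bCp(\Phi^{-1}(E))=0\quad\text{if }E\subset\bdy\Om\text{ and }C_p(E)=0.
\end{equation}

For $f:\bdy^1\Om\to[-\infty,\infty]$, let $\UU_f$ consist of the superharmonic functions $u$ which are bounded from below and satisfy $\liminf_{y\to\xh}u(y)\ge f(\xh)$ for all $\xh\in\bdy^1\Om$. The upper and lower Perron solutions are $\uP f=\inf\UU_f$ and $\lP f=-\uP(-f)$. If they are equal and finite, then $f$ is \emph{resolutive} and we write $Pf$. In each component they are $p$-harmonic or identically $\pm\infty$. Indeed, the proof of \cite[Theorem~10.10]{BB} uses only that $\UU_f$ is stable under minima and under Poisson modifications in compact subsets. A point $\xh\in\bdy^1\Om$ is \emph{regular} if $\uP f(y)\to f(\xh)$ as $y\to\xh$ for all bounded continuous $f$.

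\begin{deff}\label{def-tame}
A boundary point $\xh$ of a projectable extension is \emph{tame} if for each neighbourhood $V$ of $\xh$ there is a continuous $\phi:\Om\to[0,1]$ such that
\[
g_\phi\in L^q(\Om),\quad\phi=1\text{ on }\Om\setm V\quad\text{and}\quad\lim_{y\to\xh}\phi(y)=0.
\]
\end{deff}

\begin{lem}\label{lem-tame}
\begin{enumerate}
\item Let $\Om$ be a domain and $\varrho$ a metric on $\Om$ with $d\le\varrho\le d_\Om$, for instance $d_M$. Then the completion of $(\Om,\varrho)$ is a projectable extension, and all its boundary points are tame.
\item Let $\clOm^1$ be a projectable compactification. Suppose that $x_0\in\bdy\Om$ splits nicely in the sense of \cite{Bj}, i.e.\ each $\xh\in\Phi^{-1}(x_0)$ has arbitrarily small neighbourhoods whose boundaries miss $\Phi^{-1}(x_0)$. Then all points of $\Phi^{-1}(x_0)$ are tame.
\item Let $Q$ be a family of bounded continuous functions $f$ on $\Om$ with $g_f\in L^q(\Om)$, containing the Lipschitz functions (in $\R^n$, the coordinates suffice). Then all boundary points of the smallest compactification to which $Q$ extends continuously are tame.
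\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim follows from $d\le\varrho\le d_\Om$. For the second, take $\phi=\min\{1,\varrho(\,\cdot\,,\xh)/r\}$ with small $r$.

(b) Choose such a neighbourhood $U\subset V$. The image under $\Phi$ of its compact boundary misses some ball $B(x_0,r)$. Let $\phi=\min\{1,d(\,\cdot\,,x_0)/r\}$ in $U\cap\Om$ and $\phi=1$ in $\Om\setm U$. Then $\phi$ is continuous and $g_\phi\le1/r$.

(c) This compactification is projectable and $Q$ separates its points, see \cite[Section~2]{BBSj}. By compactness there are $f_1,\dots,f_m\in Q$ such that $F=\sum_i|f_i-f_i(\xh)|\ge c>0$ outside $V$. Take $\phi=\min\{1,F/c\}$.
\end{proof}

\section{Superharmonic majorants and the proof of Theorem~\ref{thm-inv}}

It is essential that the constants in the following estimates do not depend on $u$.

\begin{prop}\label{prop-key}
Let $u\ge0$ be superharmonic in $\Om$ and let $\psi\in\Np(\Om)$, $0\le\psi\le1$. Then there is a superharmonic $v$ in $\Om$ with $v\ge u+\psi$ a.e.\ such that, for every $0<\eps<1$, the function $z=(v-u-\psi-\eps\sqrt{1+u})_+$ satisfies
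\begin{equation}\label{eq-key-p}
\|z^2\|_{L^p(\Om)}\le C_\Om\,\eps^{-4}\|g_\psi\|_{L^p(\Om)}.
\end{equation}
If $\Om$ is contained in a small ball $B$ of radius $\rho$, then also
\begin{equation}\label{eq-key-inf}
z^2\le C\eps^{-4}\rho\,\mu(B)^{-1/q}\|g_\psi\|_{L^q(\Om)}\quad\text{a.e.},
\end{equation}
with $C$ independent of $\Om$ and $B$.
\end{prop}

\begin{proof}
\emph{Step} 1. Suppose first that $u$ is bounded, and let $G\Subset\Om$ be open, so that $u\in\Np(G)$. Let $v$ be given by (S2) with $\Psi=u+\psi$. Then $u+\psi\le v\le u+1$ q.e.\ in $G$. We prove the two estimates in $G$.

Put $\alpha(t)=t+\eps\sqrt{1+t}$, fix $k\ge0$, and let
\[
w=(z-k)_+=(v-\alpha(u)-\psi-k)_+,\quad a=\alpha'(u)g_u,\quad b=g_v.
\]
As $0\le w\le v-u-\psi\le1$ q.e., we have $w\in\Np_0(G)$. Where $w>0$ we have $\eps\sqrt{1+u}<1$, and therefore
\[
-\frac{\alpha''(u)}{\alpha'(u)^2}\ge\frac49\cdot\frac{\eps}{4(1+u)^{3/2}}\ge\frac{\eps^4}{9}.
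\]
Since $u$ is a superminimizer, Lemma~\ref{lem-Euler} applies to $u$ and $\zeta=\alpha'(u)^{p-1}w^p$, which is a $C^1$ function of $(u,v,\psi)$. Here
\[
g_u^{p-1}R=(p-1)\frac{\alpha''(u)}{\alpha'(u)^2}\,w^pa^p+p\,w^{p-1}a^{p-1}(b-a+g_\psi),
\]
and so
\[
\frac{(p-1)\eps^4}{9p}\int_Gw^pa^p\le\int_Gw^{p-1}a^{p-1}(b-a+g_\psi).
\]
For $0<t\le1$ we have $v-tw^p\ge u+\psi$ q.e., so this function competes with $v$ in (S2). Lemma~\ref{lem-Euler}, applied to $v$ and $\zeta=-w^p$, gives
\[
0\le\int_Gw^{p-1}b^{p-1}(a-b+g_\psi).
\]
Adding the last two inequalities we get
\[
\frac{(p-1)\eps^4}{9p}\int_Gw^pa^p+\int_Gw^{p-1}(a^{p-1}-b^{p-1})(a-b)\le2\int_G(w(a+b))^{p-1}g_\psi.
\]
By homogeneity, $a^p+(a^{p-1}-b^{p-1})(a-b)\ge c(a+b)^p$ for all $a,b\ge0$. As $w\le1$, the left-hand side is thus at least $c\eps^4\int_G(w(a+b))^p$. H\"older's inequality shows that $\|w(a+b)\|_{L^p(G)}\le C\eps^{-4}\|g_\psi\|_{L^p(\{w>0\})}$. Since $g_{w^2}\le2w(a+b+g_\psi)$, we conclude that
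\begin{equation}\label{eq-level}
\|g_{w^2}\|_{L^p(G)}\le C\eps^{-4}\|g_\psi\|_{L^p(\{z>k\})}.
\end{equation}
Taking $k=0$ and using $w^2\in\Np_0(\Om)$ gives \eqref{eq-key-p} in $G$.

\emph{Step} 2. Assume that $\Om\subset B$, and let $A(k)=\mu(\{x\in G:z(x)>k\})/\mu(B)\le1$. By \eqref{eq-Sob}, \eqref{eq-level} and H\"older's inequality,
\[
(l-k)^2A(l)^{1/\kappa p}\le DA(k)^{1/p-1/q}\quad\text{for }l>k\ge0,
\]
where $D$ has the form of the right-hand side of \eqref{eq-key-inf}. As $q>s$, we have $\kappa(1-p/q)>1$. Stampacchia's iteration lemma \cite[Lemma~II.B.1]{KS} gives $A(C\sqrt D)=0$, which is \eqref{eq-key-inf} in $G$.

\emph{Step} 3. For general $u$, exhaust $\Om$ by open sets $G_1\Subset G_2\Subset\cdots$, and let $v_j$ be the function constructed above from $\min\{u,j\}$ and $G_j$. By (S2), $v_j\le v_{j+1}\le u+1$ in $G_j$. By (S1), $v=\lim_jv_j$ is superharmonic in $\Om$. Clearly $v\ge u+\psi$ a.e., and both estimates pass to the limit, the first by Fatou's lemma.
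\end{proof}

Call a sequence of open sets $O_j\subset\Om$ \emph{negligible} if there are $\psi_j$ with $\chi_{O_j}\le\psi_j\le1$ and $\|\psi_j\|_{\Np(\Om)}\to0$.

\begin{lem}\label{lem-raise}
Let $u$ be superharmonic and bounded from below, let $\{O_j\}$ be negligible and let $\delta>0$. Then there are $j_1<j_2<\cdots$ and a superharmonic $\ut$ such that
\[
\ut\ge u+\sum_{k=1}^\infty\chi_{O_{j_k}}\ \text{everywhere in }\Om\quad\text{and}\quad\mu(\{\ut>u+\delta\})\le\delta.
\]
\end{lem}

\begin{proof}
We may assume that $u\ge0$. Let $v_j$ and $z_j$ be given by Proposition~\ref{prop-key} for $u$ and $\psi_j$. Then $v_j\ge u+\chi_{O_j}$ a.e., and hence everywhere, as $O_j$ is open. Also
\[
0\le v_j-u\le\psi_j+z_j+\eps\sqrt{1+u}\quad\text{a.e.}
\]
For fixed $\eps$, both $\psi_j$ and $z_j$ tend to $0$ in measure. Since $u$ is finite a.e.\ and $\eps$ is arbitrary, $v_j\to u$ in measure.

Starting from $u_0=u$ and applying this repeatedly, we find increasing indices $j_k$ and superharmonic functions $u_k\ge u_{k-1}+\chi_{O_{j_k}}$ with
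\[
\mu(\{u_k>u_{k-1}+2^{-k}\delta\})\le2^{-k}\delta.
\]
By the Borel--Cantelli lemma, $\ut=\lim_ku_k$ is finite a.e. It is therefore superharmonic, and it has the required properties.
\end{proof}

The following lemma compensates for the lack of compactness. A related fact about inaccessible prime ends is proved in \cite[Section~3]{AS}.

\begin{lem}\label{lem-tight}
There is a negligible sequence $\{O_j\}$ such that each $\Om\setm O_j$ is totally bounded with respect to $d_\Om$.
\end{lem}

\begin{proof}
Choose compact sets $K_i\subset\Om$ with $(1+i^p)\mu(\Om\setm K_i)<2^{-ip}$. The function $\theta_i=\min\{1,i\,d_\Om(\,\cdot\,,K_i)\}$ vanishes on $K_i$ and has $g_{\theta_i}\le i$, so $\|\theta_i\|_{\Np(\Om)}<2^{-i}$. Put
\[
O_j=\bigcup_{i\ge j}\{x:d_\Om(x,K_i)>1/i\}\quad\text{and}\quad\psi_j=\min\Bigl\{1,\sum_{i\ge j}\theta_i\Bigr\}.
\]
Then $\{O_j\}$ is negligible, and $\Om\setm O_j$ lies within $d_\Om$-distance $1/i$ of the compact set $K_i$ for every $i\ge j$.
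\end{proof}

The next result contains Theorem~\ref{thm-inv}.

\begin{thm}\label{thm-inv-gen}
Let $\clOm^1$ be any extension and let $f,h:\bdy^1\Om\to[-\infty,\infty]$ agree q.e. Then $\uP f=\uP h$ and $\lP f\le\uP f$.
\end{thm}

\begin{proof}
Let $u\in\UU_f$ and $\delta>0$. Let $E=\{f\ne h\}$, and take functions $\theta_j$ admissible for $\bCp(E)$ with norms tending to $0$. The interiors $O_j$ of the sets $\{\theta_j>\frac12\}$ form a negligible sequence, and each of them contains the trace on $\Om$ of a neighbourhood of $E$. Thus the function $\ut$ from Lemma~\ref{lem-raise} tends to $\infty$ at every point of $E$, and $\ut\in\UU_h$. Hence $\uP h\le u+\delta$ outside a set of measure at most $\delta$. Letting $\delta\to0$ gives $\uP h\le u$ a.e. This holds everywhere, since $\uP h$ is continuous as an extended real-valued function and $u$ equals its essential lower limit. So $\uP h\le\uP f$, and equality follows by symmetry.

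For the second claim, construct $\ut$ from the sets in Lemma~\ref{lem-tight} instead. Let $-v\in\UU_{-f}$ and $\eps>0$. The set $K=\{v\ge\ut+\eps\}$ is relatively closed in $\Om$. On $K$ we have $\sum_k\chi_{O_{j_k}}\le\sup v-\inf u<\infty$. Thus $K$ is covered by finitely many of the sets $\Om\setm O_{j_k}$, and is totally bounded with respect to $d_\Om$.

If $K$ were not compact, it would contain a $d_\Om$-Cauchy sequence with no cluster point in $\Om$. This sequence would have a cluster point $\xh\in\bdy^1\Om$. But $\limsup_{y\to\xh}(v(y)-u(y))\le0$, also when $f(\xh)=\pm\infty$, because $u$ and $-v$ are bounded from below. This contradicts the definition of $K$.

So $K$ is compact, and (S3) gives $v\le\ut+\eps$ in $\Om$. As $\ut$ does not depend on $v$ or $\eps$, we get $\lP f\le\ut$. As before, it follows that $\lP f\le u$, and so $\lP f\le\uP f$.
\end{proof}

\begin{cor}\label{cor-comp}
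Let $\clOm^1$ be an extension, $f:\bdy^1\Om\to\R$, and let $u$ be bounded and $p$-harmonic in $\Om$. If $\limsup_{y\to\xh}u(y)\le f(\xh)$ for q.e.\ $\xh$, then $u\le\lP f$. If $\lim_{y\to\xh}u(y)=f(\xh)$ for q.e.\ $\xh$, then $f$ is resolutive and $u=Pf$.
\end{cor}

\begin{proof}
Changing $f$ to $\infty$ on the exceptional set gives the first claim. Applying it to $u$ and $-u$ yields $\uP f\le u\le\lP f\le\uP f$ in the second.
\end{proof}

\section{The Wiener criterion for the metric boundary}

In this section $B_t=B(x_0,t)$. For $E\subset X$ put
\[
\vartheta(t)=\frac{t^p\cp(E\cap B_t,B_{4t})}{\mu(B_t)}.
\]
If $t\le t'\le2t$, then $\cp(E\cap B_t,B_{4t})\le\cp(E\cap B_{t'},B_{2t'})$. Hence, if $E$ is thin at $x_0$, then
\begin{equation}\label{eq-thin}
\lim_{r\to0}\sum_{j=0}^\infty\vartheta(2^{-j}r)^{1/(p-1)}=0,\quad\text{and in particular}\quad\lim_{r\to0}\vartheta(r)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-Wiener}]
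Let $E=X\setm\Om$, and let $r$ be such that $B_{20r}$ is small. Choose a $(1/r)$-Lipschitz function $f$ with $\chi_{B_{4r}}\le f\le\chi_{B_{5r}}$. Let $G=\Om\cap B_{20r}$, and let $u$ be $P_Gf$ extended by $f$. Then $0\le u\le1$ and $u\in\Np_0(B_{20r})$. No constant below depends on $r$.

\emph{Step} 1. If $\omega$ is admissible for $\cp(E\cap B_{5r},B_{20r})$, then $f\omega=f$ outside $G$. By (R1) and \eqref{eq-Sob}, $\|g_u\|_{L^p}\le\|g_{f\omega}\|_{L^p}\le C\|g_\omega\|_{L^p}$. Using \eqref{eq-Sob} again,
\begin{equation}\label{eq-start}
\vint_{B_r}u^p\le C\vartheta(5r).
\end{equation}

\emph{Step} 2. Let $t\le r$, let $\eta$ be Lipschitz with $0\le\eta\le\chi_{B_t}$, and let $\phi:\R\to[0,1]$ be nondecreasing and $C^1$. We claim that
\begin{equation}\label{eq-energy}
\int\phi'(u)\eta^pg_u^p\le p\int\phi(u)\eta^{p-1}g_u^{p-1}g_\eta+2p^p\cp(E\cap B_t,B_{4t}).
\end{equation}
If $0\le\zeta\in\Np_0(B_{4r})$, then $\min\{u+\zeta,1\}=f$ outside $G$, so $\int g_u^p\le\int g_{u+\zeta}^p$. By (R1), the same inequality holds for every $\zeta\in\Np_0(G)$.

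Let $\omega$ be admissible for $\cp(E\cap B_t,B_{4t})$, and put $I=p\int\omega^{p-1}g_u^{p-1}g_\omega$. Lemma~\ref{lem-Euler} with $\zeta=(1-u)\omega^p$ gives $\int\omega^pg_u^p\le I$. By H\"older's inequality, $\|\omega g_u\|_{L^p}\le p\|g_\omega\|_{L^p}$ and $I\le p^p\int g_\omega^p$. Next, $\zeta=(1-\phi(u))\omega^p$ gives
\[
\int\phi'(u)\omega^pg_u^p\le I.
\]
Finally, $\zeta=-\phi(u)\eta^p(1-\omega^p)$ belongs to $\Np_0(G)$ and gives
\[
\int\phi'(u)\eta^p(1-\omega^p)g_u^p\le p\int\phi(u)\eta^{p-1}g_u^{p-1}g_\eta+I.
\]
Adding these two inequalities and taking the infimum over $\omega$ proves \eqref{eq-energy}.

\emph{Step} 3. Let $\tau=(\kappa-1)(p-1)/(\kappa+p-1)$, so that $0<\tau<p-1$ and
\[
\gamma:=(1+\tau)(p-1)=\kappa(p-1-\tau).
\]
For $l\ge0$ and $a>0$ put
\[
y=\frac{(u-l)_+}{a}\quad\text{and}\quad Y=(1+y)^{(p-1-\tau)/p}-1.
\]
By monotone approximation of $\phi'$, we may use $\phi(u)=1-(1+y)^{-\tau}$ in \eqref{eq-energy}. Take $\eta=1$ on $B_{t/2}$ with $g_\eta\le2/t$. Dividing by $a^{p-1}$ and using Young's inequality, we get
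\[
\int(1+y)^{-1-\tau}\eta^pg_y^p\le Ct^{-p}\int_{B_t\cap\{y>0\}}(1+y)^\gamma+Ca^{1-p}\cp(E\cap B_t,B_{4t}).
\]
Now $g_Y^p\le(1+y)^{-1-\tau}g_y^p$ and $Y^p\le(1+y)^\gamma\chi_{\{y>0\}}$. So \eqref{eq-Sob}, applied to $\eta Y$, yields
\begin{equation}\label{eq-KM}
\biggl(\vint_{B_{t/2}}Y^{\kappa p}\biggr)^{1/\kappa}\le C\vint_{B_t}(\chi_{\{y>0\}}+y^\gamma)+Ca^{1-p}\vartheta(t).
\end{equation}

\emph{Step} 4. We run the iteration of \cite{KM}. Let $r_j=2^{-j}r$ and $B^j=B_{r_j}$. With $0<\delta<1$ to be fixed, define $l_0=0$,
\[
a_j=\biggl(\frac1\delta\vint_{B^j}(u-l_j)_+^\gamma\biggr)^{1/\gamma}\quad\text{and}\quad l_{j+1}=l_j+a_j.
\]
By Chebyshev's inequality (and trivially if $a_j=0$),
\begin{equation}\label{eq-Cheb}
\mu(B^j\cap\{u>l_{j+1}\})\le\delta\mu(B^j).
\end{equation}
We claim that, for a suitable $\delta$,
\begin{equation}\label{eq-rec}
a_{j+1}\le\tfrac12a_j+C\vartheta(r_j)^{1/(p-1)}.
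\end{equation}
We may assume that $a_{j+1}>\frac12a_j$. Use \eqref{eq-KM} with $t=r_j$, $l=l_{j+1}$ and $a=a_{j+1}$. Then $\vint_{B^j}y^\gamma\le2^\gamma\delta$, so by \eqref{eq-Cheb} the first term on the right of \eqref{eq-KM} is at most $C\delta$. For $\eps>0$ we have $y^\gamma\le C_\eps Y^{\kappa p}$ where $y\ge\eps$. Using \eqref{eq-Cheb} and doubling,
\[
\delta=\vint_{B^{j+1}}y^\gamma\le C\eps^\gamma\delta+C_\eps\vint_{B^{j+1}}Y^{\kappa p}.
\]
Fix $\eps$ with $C\eps^\gamma\le\frac12$. Then
\[
\delta^{1/\kappa}\le C_1\delta+C_1a_{j+1}^{1-p}\vartheta(r_j),
\]
with $C_1$ independent of $\delta$. Fixing $\delta$ so that $C_1\delta\le\frac12\delta^{1/\kappa}$ proves \eqref{eq-rec}.

Summing \eqref{eq-rec} gives
\[
\sup_jl_j\le2a_0+C\sum_{j=0}^\infty\vartheta(r_j)^{1/(p-1)}.
\]
By \eqref{eq-thin}, \eqref{eq-start} and $0\le u\le1$, the right-hand side is at most $\frac12$ when $r$ is small enough. By \eqref{eq-Cheb}, every $B^j$ then contains a point where $u\le\frac12$. This point lies in $G$, since $u=1$ on $E\cap B_r$. As $f(x_0)=1$, the point $x_0$ is irregular for $G$, and by (R3) also for $\Om$.
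\end{proof}

We also need to know that irregular points are accessible.

\begin{lem}\label{lem-access}
Let $W\subset X$ be open and suppose that $E=X\setm W$ is thin at $x_0$. Then $\mu(B_t\setm W)/\mu(B_t)\to0$ as $t\to0$, and there is a $d_W$-Cauchy sequence in $W$ converging to $x_0$ in $X$.
\end{lem}

\begin{proof}
By \eqref{eq-thin} and \eqref{eq-Sob}, for small $t$ there is $\omega\in\Np(X)$, with $0\le\omega\le1$ and $\omega=1$ on $B_{3\lambda t}\setm W$, such that $H=\omega^p+t^pg_\omega^p$ satisfies
\[
\int_XH\le\eps(t)\mu(B_t),\quad\text{where }0<\eps(t)\to0.
\]
This gives the first claim. By the weak type estimate for the maximal function $M$, there is therefore, for small $t$, a point $z_t\in W\cap B_t$ with $MH(z_t)\le C\eps(t)$.

For $K\ge1$ let $\phi=\min\{1,d_W(\,\cdot\,,z_t)/(Kt)\}$. Define $F$ on $B_{3\lambda t}$ by $F=\max\{\phi,\omega\}$ in $W$ and $F=1$ outside $W$. Then $1/(Kt)+g_\omega$ is a $p$-weak upper gradient of $F$. To see this, take a curve along which $\omega$ is absolutely continuous, and split it at its first and last points outside $W$, if there are any. Since $\omega\le F\le1$, the function $F$ tends to $1$ along the curve at these two points, and the upper gradient inequality follows from the one in $W$.

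As $\phi$ is continuous and $\phi(z_t)=0$, the averages of $F$ over sufficiently small balls centred at $z_t$ are at most $C\eps(t)^{1/p}$. Summing the Poincar\'e inequality over the balls $B(z_t,2^{1-i}t)$, $i\ge0$, gives
\[
\vint_{B(z_t,2t)}F\le C(K^{-1}+\eps(t)^{1/p}).
\]
Thus $N_t=\{y\in B_t:F(y)=1\}$ has measure at most $C(K^{-1}+\eps(t)^{1/p})\mu(B_t)$. Every $y\in B_t\setm N_t$ belongs to $W$ and satisfies $d_W(y,z_t)<Kt$. If $K$ is fixed large enough, then $\mu(N_t)+\mu(N_{t/2})<\mu(B_{t/2})$ for all small $t$. So some point of $B_{t/2}$ avoids both sets, and $d_W(z_t,z_{t/2})\le2Kt$. The points $z_{2^{-j}t}$ form the required sequence.
\end{proof}

\section{Boundary regularity and the proofs of Theorems~\ref{thm-fibre} and~\ref{thm-Wiener-M}}

Throughout this section $\clOm^1$ is a projectable extension and $x_0\in\bdy\Om$.

\begin{thm}\label{thm-main}
\begin{enumerate}
\item If $x_0$ is irregular for $\Om$, then $\Phi^{-1}(x_0)$ contains an irregular point.
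\item A tame point $\xh\in\Phi^{-1}(x_0)$ is irregular if and only if $X\setm(V\cap\Om)$ is thin at $x_0$ for every neighbourhood $V$ of $\xh$.
\item The fibre $\Phi^{-1}(x_0)$ contains at most one tame irregular point, and none if $x_0$ is regular for $\Om$.
\end{enumerate}
\end{thm}

We first prove two lemmas.

\begin{lem}\label{lem-reg}
Let $\xh\in\Phi^{-1}(x_0)$ be tame, and suppose that $x_0$ is regular for $V_0\cap\Om$ for some neighbourhood $V_0$ of $\xh$. Then $\lim_{y\to\xh}\uP f(y)=f(\xh)$ for every bounded $f$ which is continuous at $\xh$.
\end{lem}

\begin{proof}
Let $|f|\le L$ and $0<\eps<1$. Choose a neighbourhood $V\subset V_0$ of $\xh$ such that $f\le f(\xh)+\eps$ at all boundary points in the closure of $V$. Let $\phi$ be as in Definition~\ref{def-tame}. Replacing it by $\min\{2\phi,1\}$, we may assume that $\phi=1$ on an open set containing $\Om\setm V$.

Let $B=B(x_0,\rho)$ be small and put $G=V\cap\Om\cap B$, which is the trace on $\Om$ of a neighbourhood of $\xh$. By (R3), there is a positive barrier $b$ for $G$ at $x_0$. By compactness and lower semicontinuity, we can multiply it by a constant so that $b\ge1$ on $G\setm B(x_0,\rho/2)$. Proposition~\ref{prop-key}, applied in $G$, gives a superharmonic $v$ with
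\[
b+\phi\le v\le b+\phi+\eps\sqrt{1+b}+C\eps^{-2}\bigl(\rho\,\mu(B)^{-1/q}\|g_\phi\|_{L^q(\Om)}\bigr)^{1/2}\quad\text{a.e.\ in }G.
\]
By \eqref{eq-mass}, $\rho\,\mu(B)^{-1/q}\le C\rho^{1-s/q}$, so we can choose $\rho$ making the last term smaller than $\eps$. Since $b$ and $\phi$ tend to $0$ at $\xh$, we have $v\le3\eps$ near $\xh$, first a.e.\ and then everywhere. Similarly, $v\ge1$ in $G$ near each point of $\Om\cap\bdy G$, because such a point lies outside $V$ or outside $B$.

It follows from (S1) that the function $S$, equal to $\min\{v,1\}$ in $G$ and to $1$ in $\Om\setm G$, is superharmonic in $\Om$. Moreover, $f(\xh)+\eps+2LS\in\UU_f$. Hence
\[
\limsup_{y\to\xh}\uP f(y)\le f(\xh)+\eps+6L\eps.
\]
Let $\eps\to0$, apply the same argument to $-f$, and use $\lP f\le\uP f$.
\end{proof}

\begin{lem}\label{lem-irr}
If $x_0$ is irregular for $\Om$, then there is an open set $W\subset\Om$ such that $X\setm W$ is thin at $x_0$ and every point of $\Phi^{-1}(x_0)$ in the $\clOm^1$-closure of $W$ is irregular.
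\end{lem}

\begin{proof}
Let $d_0=d(\,\cdot\,,x_0)$ and $h=P_\Om d_0$. By (R3), $2m:=\limsup_{y\to x_0}h(y)>0$. Put $W=\{h>m\}$, so that $x_0\in\bdy W$. We have $h=m$ on $\Om\cap\bdy W$, and by (R2), $h$ tends to $d_0$ at $C_p$-q.e.\ point of $\bdy\Om$. Corollary~\ref{cor-comp}, applied to $W$ with its metric boundary, gives $h\le P_W\max\{d_0,m\}$ in $W$. The left-hand side has upper limit $2m$ at $x_0$, while the boundary value there is $m$. So $x_0$ is irregular for $W$, and $X\setm W$ is thin by (R4).

By \eqref{eq-null} and Corollary~\ref{cor-comp}, $h$ is also the Perron solution of $d_0\circ\Phi$ with respect to $\bdy^1\Om$. If $\xh\in\Phi^{-1}(x_0)$ lies in the closure of $W$, then $\limsup_{y\to\xh}h(y)\ge m>0=d_0(\Phi(\xh))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(a) Let $W$ be as in Lemma~\ref{lem-irr}. The sequence from Lemma~\ref{lem-access} is $d_\Om$-Cauchy, so it has a cluster point $\xh\in\clOm^1$. Then $\Phi(\xh)=x_0$ and $\xh$ lies in the closure of $W$. Hence $\xh$ is irregular.

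(b) If $X\setm(V\cap\Om)$ is not thin for some $V$, then $\xh$ is regular by (R4) and Lemma~\ref{lem-reg}. Suppose conversely that all these sets are thin. Then so is $X\setm\Om$, and $x_0$ is irregular by Theorem~\ref{thm-Wiener}. Let $W$ be as in Lemma~\ref{lem-irr}. By Lemma~\ref{lem-access}, both $W$ and $V\cap\Om$ have density $1$ at $x_0$, so they intersect. As $V$ is arbitrary, $\xh$ lies in the closure of $W$ and is irregular.

(c) Two different tame irregular points would have disjoint neighbourhoods. By (b) and Lemma~\ref{lem-access}, the traces of both would have density $1$ at $x_0$, which is impossible. The last claim is Lemma~\ref{lem-reg} with $V_0=\clOm^1$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm-fibre} and~\ref{thm-Wiener-M}]
All points of $\bdy^M\Om$ are tame by Lemma~\ref{lem-tame}\,(a). So Theorem~\ref{thm-fibre} follows from parts (a) and (c) of Theorem~\ref{thm-main}. Theorem~\ref{thm-Wiener-M} follows from part (b), since
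\[
\{y\in\Om:d_M(y,\xh)<r/4\}\subset G_r\subset\{y\in\Om:d_M(y,\xh)\le2r\}.\qedhere
\]
\end{proof}

By Lemma~\ref{lem-tame}\,(b), we also see that ``resolutive-irregular'' can be replaced by ``irregular'' in \cite[Theorem~6.2]{Bj}, which was left open there.

\section{The Kellogg property and uniqueness results}

\begin{thm}\label{thm-Kellogg}
Let $\clOm^1$ be a projectable extension in which q.e.\ boundary point is tame. Then q.e.\ point of $\bdy^1\Om$ is regular. If $f:\bdy^1\Om\to\R$ is bounded and continuous at q.e.\ point, then $f$ is resolutive, and $Pf$ is the only bounded $p$-harmonic function with limit $f(\xh)$ at q.e.\ $\xh\in\bdy^1\Om$.
\end{thm}

\begin{proof}
By (R2) and \eqref{eq-null}, q.e.\ $\xh$ is tame and has $\Phi(\xh)$ regular for $\Om$. By Lemma~\ref{lem-reg}, such points are regular, and the bounded $p$-harmonic function $\uP f$ has limit $f(\xh)$ at q.e.\ $\xh$. Resolutivity and uniqueness now follow from Corollary~\ref{cor-comp}.
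\end{proof}

Together with Lemma~\ref{lem-tame}\,(a), this proves Theorem~\ref{thm-Kellogg-M}. It also shows that the boundaries in \cite[Theorem~7.1]{Bj} are automatically resolutive and have the full Kellogg property.

We turn to the prime end boundary $\bdy^P\Om$ of a domain, as defined in \cite{ES} and \cite{AS}. A \emph{chain} is a decreasing sequence of connected sets $E_k\subset\Om$ such that the impression $\bigcap_k\overline{E}_k$ is a nonempty subset of $\bdy\Om$, and $\Om\cap\bdy E_k$ has positive $d_M$-distance to $\Om\cap\bdy E_{k+1}$. A chain $\{F_j\}$ \emph{divides} $\{E_k\}$ if each $E_k$ contains some $F_j$. Prime ends are the classes of chains which are minimal under division, and limits at them are taken along the sets $E_k$. The union of $\Om$ and the prime ends with singleton impressions can be identified with $\clOm^M$, see \cite[Theorem~9.5]{ABBS} and \cite[Section~2]{ES}. In particular, $\Om\cup\bdy^P\Om$ is an extension.

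\begin{cor}\label{cor-prime}
Let $\Om$ be a domain. The upper Perron solution of any $f:\bdy^P\Om\to[-\infty,\infty]$ equals that of $f|_{\bdy^M\Om}$ with respect to $\Om^M$. Moreover, Theorem~\ref{thm-Kellogg-M} holds with $\bdy^P\Om$ in place of $\bdy^M\Om$.
\end{cor}

\begin{proof}
We first check, without the assumption on ends made in \cite{AS}, their result that $\bCp(\bdy^P\Om\setm\bdy^M\Om)=0$. Let $\{E_k\}$ represent a prime end, and suppose that every $E_k$ meets a set $T$ which is totally bounded for $d_\Om$. Points $y_k\in E_k\cap T$ then have a subsequence converging to a point of $\bdy^M\Om$, given by a chain $\{F_j\}$ with $\operatorname{diam}F_j\to0$. The connected set $F_j$ meets $E_{k+1}$, so it lies in $E_k$ once its diameter is small enough. Thus $\{F_j\}$ divides $\{E_k\}$, and the prime end belongs to $\bdy^M\Om$. Lemma~\ref{lem-tight} now shows that the remaining prime ends have capacity zero.

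By Theorem~\ref{thm-inv-gen} we may therefore assume that $f=-\infty$ outside $\bdy^M\Om$, and then the two classes $\UU_f$ coincide. The last claim follows from Theorem~\ref{thm-Kellogg-M}.
\end{proof}

\section{Regularity as a local property}

If $\clOm^1$ is a projectable extension and $U\subset\Om$ is open and nonempty, then the closure of $U$ in $\clOm^1$ is a projectable extension of $U$, because $d_U\ge d_\Om$. We write $U^1$ for $U$ with this boundary.

\begin{thm}\label{thm-local}
Let $\xh\in\bdy^1\Om$ be tame and in the closure of $U$. If $\xh$ is regular for $\Om^1$, then it is regular for $U^1$. The converse holds if $U$ is the trace on $\Om$ of a neighbourhood of $\xh$.
\end{thm}

\begin{proof}
Restricting the functions $\phi$ shows that $\xh$ is tame for $U^1$. By Theorem~\ref{thm-main}\,(b), it is irregular for $U^1$ if and only if $X\setm(V\cap U)$ is thin at $\Phi(\xh)$ for every neighbourhood $V$ of $\xh$. Compare this with the same criterion for $\Om$. Both claims follow, since subsets of thin sets are thin.
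\end{proof}

\section{Counterexamples}

In both examples $\Om=(0,1)^n\subset\R^n$ (unweighted), $n\ge2$ and $1<p\le n$. All points of $\bdy\Om$ are then regular. We use that points have zero $n$-capacity.

\begin{example}\label{ex-sharp}
Let $K\subset(0,1)^{n-1}$ be compact and nowhere dense, with positive $(n-1)$-dimensional measure $|K|$. Choose distinct points $\zeta_k\in((0,1)^{n-1}\setm K)\times\{0\}$ whose set of accumulation points is $K\times\{0\}$. Choose pairwise disjoint balls $B_k$, centred at $\zeta_k$ and with radii tending to $0$, which miss $K\times\R$.

There are Lipschitz functions $0\le\phi_k\le1$ supported in $B_k$ with $\phi_k(\zeta_k)=1$ and $\|\nabla\phi_k\|_{L^n}<2^{-k}$. As $\zeta_k$ is regular, $P_\Om\phi_k(y_k)>\frac12$ for some $y_k\in B_k\cap\Om$. Multiplying $\phi_k$ by a function which equals $1$ outside a tiny ball around $y_k$, we can arrange that $\phi_k(y_k)=0$, keeping the other properties and the boundary values.

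The sum $\phi=\sum_k\phi_k$ is bounded and continuous in $\Om$ and belongs to $W^{1,n}(\Om)$. Let $\clOm^1$ be the closure of its graph in $\R^{n+1}$. This is the compactification generated by $\phi$ and the coordinates. It is metrizable and projectable, and all continuous boundary functions are resolutive by \cite[Theorem~1.3]{BBSj}.

Let $f$ be the last coordinate on $\bdy^1\Om$. Then $f\ge\phi_k\circ\Phi$, so $Pf(y_k)\ge P_\Om\phi_k(y_k)>\frac12$. Every point of $E=K\times\{0\}\times\{0\}$ is a cluster point of $\{y_k\}$ in $\clOm^1$, and $f=0$ on $E$. So all points of $E$ are irregular.

For $x'\in K$, the segment $t\mapsto(x',t)$ tends to $(x',0,0)$ in $\clOm^1$ as $t\to0$. If $u$ is admissible for $\bCp(E)$, then $\int_0^1(|u|+|\nabla u|)(x',t)\,dt\ge1$ for a.e.\ $x'\in K$. Hence $|K|\le2\|u\|_{\Np(\Om)}$, and $\bCp(E)>0$.

Thus the Kellogg property fails, even for resolutive data, and the exponent $q>n$ in Lemma~\ref{lem-tame}\,(c) cannot be replaced by $q=n$. We also see that a resolutive-irregular point can lie above a regular point of $\bdy\Om$. This answers a question in \cite[Section~6]{Bj}.
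\end{example}

The \emph{weak Kellogg property} says that $\uP f$ attains the boundary values q.e.\ for each continuous $f$, with an exceptional set depending on $f$. It is left open in \cite[Section~7]{Bj} whether this implies the Kellogg property for nonmetrizable compactifications. It does not.

\begin{example}
Let $\clOm^1$ be the compactification generated by the algebra $Q$ of all bounded continuous functions in $\Np(\Om)$. For $f\in Q$, let $u$ be the $p$-harmonic function with $w=u-f\in\Np_0(\Om)$. Then $w\in Q$, so it extends continuously. If $w_j\to w$ in $\Np(\Om)$ and the $w_j$ have compact support in $\Om$, then $|w-w_j|/\eps$ is admissible for $\{\xh\in\bdy^1\Om:|w(\xh)|\ge\eps\}$. So $w=0$ q.e.\ on $\bdy^1\Om$, and $u=Pf$ by Corollary~\ref{cor-comp}. Since $Q$ is dense in $C(\clOm^1)$, by the Stone--Weierstrass theorem, the weak Kellogg property holds.

Now let $\{y_k\}$ be any sequence in $\Om$ which leaves every compact subset. Adding small bumps, we find $f\in Q\cap\Np_0(\Om)$ with $f(y_k)=1$ for all $k$. Then $Pf\equiv0$, so every cluster point of $\{y_k\}$ is irregular. Consequently, a function admissible for the irregular set has lower limit at least $1$ along every such sequence, and is admissible for all of $\bdy^1\Om$. The irregular set thus has the same capacity as $\bdy^1\Om$, which is positive by \cite[Proposition~3.5]{Bj}.
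\end{example}

\end{document}
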